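# THE NORMS FOR WHICH $t$ FUNCTIONALS OF LOCATION AND SCATTER ARE ANALYTIC

Claude

*Autonomous unpublished manuscript*

*Abstract.* Maximum likelihood for the elliptical $t_\nu$ family on $\mathbb R^d$ defines a functional $T=(\mu,\Sigma)$ of a probability law. Dudley, Sidenko and Wang showed for $\nu>1$ that $T$ is analytic for the dual bounded Lipschitz norm, and of class $C^k$ for Donsker norms depending on $k$. For every $\nu>0$, we determine all the laws and norms for which $T$ is analytic. The laws form a weakly open, weakly dense set. Near such a law, if even one coordinate of $T$ is Lipschitz for a norm, then $T$ is analytic for that norm. Among affinely invariant norms there is a weakest one for which $T$ is differentiable, and $T$ is analytic for it. Suprema over quadrics, or over intersections of two half-spaces, give analyticity. For $d\ge2$, suprema over half-spaces, ellipsoids and orthants do not give a first derivative at any law. For $\nu\ge1$ we obtain an explicit radius of convergence, and finite-sample expansions of all orders with no condition on the tails.

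## 1. Introduction

This paper asks how weak a norm on measures can be while the $t_\nu$ location and scatter functional $T$ remains smooth. A weaker norm gives a stronger differentiability statement, and the delta-method at an arbitrary law calls for a norm weak enough that every empirical process is bounded in probability.

The starting point is Dudley, Sidenko and Wang (2009), cited below as DSW with the numbering of its long version. For $\nu>1$ they considered the laws satisfying the condition of Kent and Tyler (1991), which limits the mass of affine subspaces. Their Theorem 9 says that $T$ is analytic there for the dual bounded Lipschitz norm and, if $d=1$, for the Kolmogorov norm. The first norm is too strong for heavy-tailed laws. They therefore also proved that $T$ is $C^k$ for weaker norms depending on $k$, among them the supremum over positivity sets of polynomials of degree $2k+4$ (their Theorem 18 and Corollary 24). Dümbgen, Pauly and Schweizer (2015) later gave a general treatment of existence, weak continuity and first-order weak differentiability, which includes the Cauchy case $\nu=1$.

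Our main result, Theorem 5, is a necessary and sufficient condition for analyticity, valid for all $\nu>0$, all laws and all norms. It shows that analyticity is equivalent to a local Lipschitz condition. For affinely invariant norms, differentiability at a single law implies analyticity on the whole domain, and both hold exactly when the norm dominates a constant multiple of

$$
\|\phi\|_{\mathcal B}:=\sup\left|\int\frac{l_0^2}{l_0^2+l_1^2+\cdots+l_d^2}\,d\phi\right| \tag{1}
$$

(Corollary 8). The supremum is over all bases $l_0,\dots,l_d$ of the affine functions on $\mathbb R^d$.

It follows that the degree $2k+4$ can be replaced by $2$ for all $k$ at once, with analyticity in place of $C^k$. For $d\ge2$ it cannot be replaced by $1$, and the Kolmogorov norm fails as well (Theorem 9). For $d=1$, (1) is strictly weaker than the Kolmogorov norm (Section 8).

For $\nu\ge1$, Theorem 10 gives a radius of convergence proportional to the smallest eigenvalue of a standardized Hessian, with an absolute constant. Corollary 11 deduces uniform expansions of the estimators without the tightness hypothesis of DSW, Proposition 22. For $\nu<1$ minimizers need not be unique. Our domain is then still the largest possible, but we have neither a description of it by masses of subspaces nor an explicit radius.

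Several ingredients are known. The passage to dimension $d+1$ is due to Kent and Tyler (1991) and Kent, Tyler and Vardi (1994). Exponential coordinates and convexity along them come from Auderset, Mazza and Ruh (2005), Wiesel (2012) and Dümbgen, Pauly and Schweizer (2015); see also Ševera (2023). For $\nu\ge1$ the facts in Section 3 are essentially known from these papers and DSW. The extremal role of (1) parallels the theorem of Rubel and Timoney (1979) that the Bloch space is the largest Möbius invariant space of analytic functions with a nontrivial well-behaved functional. Franks and Moitra (2020) used Hessian lower bounds to obtain finite-sample error bounds for Tyler's estimator under elliptical laws, and Lau and Ramachandran (2025) sharpened those bounds. Neither treats higher derivatives with respect to the law.

## 2. Definitions and preliminaries

A *law* is a Borel probability measure on $\mathbb R^d$. Write $\mathcal S_n$ for the real symmetric $n\times n$ matrices and $\mathcal P_n$ for the positive definite ones. Put $m=d+1$. Let $\mathcal S^0$ be the matrices of trace zero in $\mathcal S_m$, with inner product $\langle A,B\rangle=\operatorname{tr}(AB)$ and norm $\|\cdot\|_F$. The operator norm is $\|\cdot\|$.

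Fix $\nu>0$. For $\theta=(\mu,\Sigma)\in\Theta:=\mathbb R^d\times\mathcal P_d$ let

$$
h(y,\theta)=\log\det\Sigma+(\nu+d)\log\frac{\nu+(y-\mu)'\Sigma^{-1}(y-\mu)}{\nu+y'y}.
$$

This function and its $\theta$-derivatives are continuous, and bounded when $\theta$ ranges over a compact set. If $Ph(\theta):=\int h(y,\theta)\,dP(y)$ has exactly one minimizer, we call it $T(P)$.

**Definitions.** Let $\mathcal V$ be the set of laws $P$ with $P(J)<(\nu+q)/(\nu+d)$ for every affine subspace $J$ of dimension $q<d$. Let $\mathcal D$ be the set of $P\in\mathcal V$ for which $T(P)$ exists and the Hessian of $Ph$ at $T(P)$ is positive definite.

Let $\mathcal M_0$ be the space of finite signed Borel measures of total mass zero. Each of its elements is a multiple of a difference of laws. For a seminorm $N$ on $\mathcal M_0$, let $X_N$ be the Banach space obtained by factoring out its null space and completing.

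**Definitions.** $T$ is *analytic at $P$ for $N$* if there is an analytic map $\widetilde T$ on a ball $\{N<r\}$ in $X_N$ such that $T(Q)$ exists and equals $\widetilde T(Q-P)$ for all laws $Q$ with $N(Q-P)<r$. It is *differentiable at $P\in\mathcal D$ for $N$* if, for some $N$-bounded linear map $A$,
$$T(Q)-T(P)-A(Q-P)=o(N(Q-P)),\qquad Q\in\mathcal D.$$

We now introduce coordinates. Let $z=(y',1)'$ and $v=(0,\dots,0,1)'$ in $\mathbb R^m$, and put

$$
B_\theta=\begin{pmatrix}(\nu\Sigma)^{-1/2}&-(\nu\Sigma)^{-1/2}\mu\\0&1\end{pmatrix},\qquad C_\theta=B_\theta'B_\theta,\qquad x_\theta(y)=\frac{B_\theta z}{|B_\theta z|}.
$$

The map $(c,\theta)\mapsto cC_\theta$ is an analytic diffeomorphism of $(0,\infty)\times\Theta$ onto $\mathcal P_m$ (DSW, Proposition 4). The vectors $x_\theta(y)$ fill an open hemisphere of the unit sphere $S\subset\mathbb R^m$. In particular, if $\Delta\in\mathcal S^0$ and $x_\theta'\Delta x_\theta$ is constant in $y$, then $\Delta=0$.

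We have $z'C_\theta z=1+(y-\mu)'\Sigma^{-1}(y-\mu)/\nu$, $\det C_\theta=1/\det(\nu\Sigma)$ and $B_\theta'v=v$. Hence $Ph(\theta)$ differs from $\Lambda_P(C_\theta)$ by a constant, bounded uniformly in $P$, where

$$
\Lambda_P(C)=(\nu+d)\int\log\frac{z'Cz}{z'z}\,dP-\log\det C+(\nu-1)\log(v'C^{-1}v). \tag{2}
$$

Multiplying $C$ by a positive number does not change $\Lambda_P(C)$.

For $\Delta\in\mathcal S^0$ let $\theta[\Delta]$ be the parameter whose matrix is proportional to $B_\theta'e^\Delta B_\theta$. Then $\Delta\mapsto\theta[\Delta]$ is an analytic diffeomorphism of $\mathcal S^0$ onto $\Theta$, depending analytically on $\theta$. For a finite signed measure $\phi$ put

$$
u_\phi(\theta,\Delta)=\int\log(x_\theta'e^\Delta x_\theta)\,d\phi,\qquad G_\phi(\theta)=\int x_\theta x_\theta'\,d\phi .
$$

By (2), for a law $Q$,

$$
L_Q(\theta,\Delta):=Qh(\theta[\Delta])-Qh(\theta)=(\nu+d)u_Q(\theta,\Delta)+(\nu-1)\log(v'e^{-\Delta}v). \tag{3}
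$$

Its gradient $\Gamma_Q(\theta)\in\mathcal S^0$ and Hessian $H_Q(\theta)$ at $\Delta=0$ are given by

$$
\Gamma_Q(\theta)=(\nu+d)G_Q(\theta)-(\nu-1)vv'-I, \tag{4}
$$

$$
\langle H_Q(\theta)\Delta,\Delta\rangle=(\nu+d)\int|w(\Delta,x_\theta)|^2dQ+(\nu-1)|w(\Delta,v)|^2, \tag{5}
$$

where $w(\Delta,x)=\Delta x-(x'\Delta x)x$. We abbreviate $H_Q(T(Q))$ to $H_Q$.

## 3. The domain of the $t$ functionals

**Lemma 1.** *If $P_k\to P\in\mathcal V$ weakly and $\theta_k$ leaves every compact subset of $\Theta$, then $P_kh(\theta_k)\to\infty$.*

**Proof.** We may pass to subsequences. Take $C_k$ proportional to $C_{\theta_k}$, with eigenvalues $\lambda_{1k}\ge\dots\ge\lambda_{mk}=1$. For $1\le j\le d$ let $t_{jk}=\log(\lambda_{jk}/\lambda_{j+1,k})$. Then $\sum_jt_{jk}\to\infty$ and $\log\det C_k=\sum_j jt_{jk}$. Let $\Pi_{jk}$ be the orthogonal projection on the span of the first $j$ eigenvectors, and assume $\Pi_{jk}\to\Pi_j$.

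For $x=z/|z|$ and $0<\varepsilon<1$, considering the least $j$ with $|\Pi_{jk}x|>\varepsilon$ gives

$$
\log(x'C_kx)\ge2\log\varepsilon+\sum_jt_{jk}1\{|\Pi_{jk}x|>\varepsilon\}.
$$

Also $\liminf_kP_k(|\Pi_{jk}x|>\varepsilon)\ge P(|\Pi_jx|>2\varepsilon)$, which increases to $p_j:=P(\Pi_jz\ne0)$ as $\varepsilon\downarrow0$. If $\Pi_jv\ne v$, then $\{y:\Pi_jz=0\}$ is an affine subspace of dimension $d-j$, so $(\nu+d)p_j>j$. If $\Pi_jv=v$, then $p_j=1$.

For $\nu\le1$ the last term of (2) is nonnegative at $C_k$. For $\nu>1$, let $i\le d$ be the largest index with $\Pi_iv\ne v$, where $\Pi_0=\Pi_{0k}=0$. Since $v'C_k^{-1}v\ge|v-\Pi_{ik}v|^2/\lambda_{i+1,k}$, that term is at least $-(\nu-1)\sum_{j>i}t_{jk}-O(1)$.

In the resulting lower bound for $\Lambda_{P_k}(C_k)$, the limiting coefficient of $t_{jk}$ is $(\nu+d)p_j-j$ if $\Pi_jv\ne v$, and $\min(\nu,1)+d-j$ otherwise. All these numbers are positive. Fixing a small $\varepsilon$ proves the lemma. ∎

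**Proposition 2.** *Let $\nu>0$.*

*(a) $\mathcal V$ is weakly open, and $Ph$ attains its infimum for $P\in\mathcal V$. If $P\notin\mathcal V$, there is a point $y$ such that $Qh$ is unbounded below for $Q=(1-t)P+t\delta_y$, $0<t\le1$.*

*(b) $\mathcal D$ is weakly open and weakly dense, and $T$ is weakly continuous on it. For $P\in\mathcal D$ there is a neighborhood of $T(P)$ in which $T(Q)$ is the only critical point of $Qh$, for all $Q$ weakly close to $P$.*

*(c) If $\nu\ge1$, then $\mathcal D=\mathcal V$. Moreover, for any law $Q$, a critical point of $Qh$ with positive definite Hessian is its unique minimizer.*

**Proof.** (a): Suppose $P_k\to P$ and $P_k(J_k)\ge(\nu+q)/(\nu+d)$ with $\dim J_k=q$. By tightness the $J_k$ meet a fixed ball. A subsequence converges to some $J$, and $P(J)\ge(\nu+q)/(\nu+d)$. So $\mathcal V$ is open. Minimizers exist by Lemma 1.

If $J$ violates the condition for $P$, take $y\in J$. Then $(\nu+d)Q(J^c)<d-q$. With $\Pi$ the projection on $J-y$ and $0<s\le1$,

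$$
Qh(y,\Pi+s(I-\Pi))\le Qh(y,I)+[d-q-(\nu+d)Q(J^c)]\log s,
$$

which tends to $-\infty$ as $s\downarrow0$.

(b): If $P_k\to P\in\mathcal D$, then $P_kh\to Ph$ with two derivatives, uniformly on compact sets. Since $P_kh(0,I)=0$, Lemma 1 confines the minimizers of $P_kh$ to a compact set, so they converge to $T(P)$. On a fixed small ball about $T(P)$, the Hessian of $P_kh$ is eventually positive definite. This proves everything except density.

The set $\mathcal V$ is dense because it contains all laws with densities. Given $P\in\mathcal V$, let $\theta_0$ minimize $Ph$, and let $R$ be the $t_\nu$ law with parameter $\theta_0$. Then $Rh-Rh(\theta_0)$ is twice a Kullback–Leibler divergence, so $\theta_0$ is its only minimizer. Its Hessian there is twice the Fisher information. This is positive definite, because the score in a direction $\Delta\ne0$ is a nonconstant affine function of $x_{\theta_0}'\Delta x_{\theta_0}$. Thus $(1-t)P+tR\in\mathcal D$ for $0<t\le1$.

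(c): Logarithms of sums of exponentials are convex, so $t\mapsto L_Q(\theta,t\Delta)$ is convex by (3). This gives the second assertion.

Let $\theta$ minimize $Ph$, where $P\in\mathcal V$, and suppose that (5) vanishes for some $\Delta\ne0$. Then $x_\theta$ is almost surely an eigenvector of $\Delta$, and so is $v$ if $\nu>1$. Choose an eigenspace $E$, containing $v$ if $\nu>1$, and write $\dim E=q+1\le d$. Pairing the equation $\Gamma_P(\theta)=0$ with the projection on $E$ gives $(\nu+d)P(x_\theta\in E)=\nu+q$. The set $\{y:x_\theta(y)\in E\}$ is then an affine subspace of dimension $q$ contradicting $P\in\mathcal V$. ∎

## 4. Norms generated by rational functions

For $U\subset\Theta$ and $\phi\in\mathcal M_0$ put

$$
\|\phi\|_U=\sup_{\theta\in U}\|G_\phi(\theta)\|=\sup_{\theta\in U,\ |a|=1}\left|\int(a'x_\theta)^2d\phi\right|.
$$

Every invertible $m\times m$ matrix has the form $cOB_\theta$ with $O$ orthogonal. Therefore $\|\cdot\|_\Theta$ equals (1), and does not depend on $\nu$.

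These norms involve only the first derivatives of the likelihood. The next proposition shows that they control all the higher ones.

**Proposition 3.** *Let $\theta\in\Theta$ and $0<\tau\le1/2$. Suppose that $U$ contains, for each $a\in S$, the parameter $\theta_a$ whose matrix is proportional to $B_\theta'(I-\tau aa')B_\theta$. Then for $\phi\in\mathcal M_0$ and every even complex polynomial $p$ on $\mathbb R^m$ of degree at most $2k$,*

$$
\left|\int p(x_\theta)\,d\phi\right|\le(m^2/\tau)^k\,\sup_S|p|\;\|\phi\|_U .
$$

**Proof.** Write $x=x_\theta$ and $f(s)=s^2/(1-\tau s^2)$. Up to a fixed orthogonal map, $x_{\theta_a}$ is the unit vector in the direction of $(I-\tau aa')^{1/2}x$. Hence $(1-\tau)f(a'x)=(b'x_{\theta_a})^2$ for a unit vector $b$, and

$$
\left|\int f(a'x)\,d\phi\right|\le\frac{\|\phi\|_U}{1-\tau},\qquad a\in S. \tag{6}
$$

Let $\sigma$ be the uniform law on $S$. The Funk–Hecke and Rodrigues formulas (Atkinson and Han, 2012, Chapter 2) state that for a spherical harmonic $Y$ of degree $n$,

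$$
\int f(a'x)Y(a)\,d\sigma(a)=\beta_nY(x),\qquad \beta_n=\frac{Ef^{(n)}(\xi)}{2^n\prod_{i=0}^{n-1}(m/2+i)},
$$

where $\xi$ has density proportional to $(1-s^2)^{n+(m-3)/2}$ on $[-1,1]$. Since $f(s)=\sum_{j\ge1}\tau^{j-1}s^{2j}$, we have $f^{(2j)}\ge(2j)!\,\tau^{j-1}$ for $j\ge1$. Also $m/2+i\le(m/2)(1+i)$. Thus $\beta_{2j}\ge\tau^{j-1}m^{-2j}$.

On $S$ write $p=\sum_{j=0}^kp_j$ with $p_j$ a spherical harmonic of degree $2j$, and set $\tilde p=\sum_{j\ge1}p_j/\beta_{2j}$. Then

$$
p(x)-p_0=\int f(a'x)\tilde p(a)\,d\sigma(a),\qquad \|\tilde p\|_{L^1(\sigma)}\le\|\tilde p\|_{L^2(\sigma)}\le\tau(m^2/\tau)^k\sup_S|p|,
$$

the last bound by orthogonality. The constant $p_0$ has $\phi$-integral zero. Now apply (6) and $\tau\le1-\tau$. ∎

Every neighborhood $U$ of $\theta$ satisfies the hypothesis for small $\tau$.

**Corollary 4.** *Let $\theta,\tau,U$ be as in Proposition 3.*

*(a) For $\phi\in\mathcal M_0$, the function $u_\phi(\theta,\cdot)$ is holomorphic and bounded in modulus by $\|\phi\|_U$ on the set of complex symmetric $\Delta$ with $\|\Delta\|\le\tau/(4m^2)$.*

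*(b) $\|\cdot\|_U$ is a norm. For laws, $\|Q_k-P\|_U\to0$ implies $Q_k\to P$ weakly.*

**Proof.** For $M=e^\Delta-I$ we have $\|M\|\le\tau/(2m^2)$ and

$$
u_\phi(\theta,\Delta)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\int(x_\theta'Mx_\theta)^k\,d\phi. \tag{7}
$$

The $k$th integral is at most $2^{-k}\|\phi\|_U$ in modulus, which proves (a).

A continuous function of compact support on $\mathbb R^d$ is an even continuous function of $x_\theta$, hence a uniform limit of even polynomials in $x_\theta$. So (b) follows from Proposition 3. ∎

## 5. Differentiability of $t$ functionals

**Theorem 5.** *Let $d\ge1$ and $\nu>0$, let $P$ be any law, and let $N$ be any seminorm on $\mathcal M_0$. The following are equivalent.*

*(a) $T$ is analytic at $P$ for $N$.*

*(b) For some $r>0$, $T$ is defined and $N$-Lipschitz on the set of laws $Q$ with $N(Q-P)<r$.*

*(c) $P\in\mathcal D$, and for some $r>0$ and some nonzero linear functional $g$ on $\mathbb R^d\times\mathcal S_d$, the function $g\circ T$ is $N$-Lipschitz on $\{Q\in\mathcal D:N(Q-P)<r\}$.*

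*(d) $P\in\mathcal D$, and $\|\cdot\|_U\le KN$ for some neighborhood $U$ of $T(P)$ and some $K<\infty$.*

We first record the directional derivatives of $T$. Let $Q\in\mathcal D$ and $\theta=T(Q)$, and let $R$ be a law. Proposition 2(b) and the finite-dimensional implicit function theorem give, as $t\downarrow0$,

$$
T(Q+t(R-Q))=\theta\big[-t(\nu+d)H_Q^{-1}G_{R-Q}(\theta)+o(t)\big]. \tag{8}
$$

The next two lemmas show that small changes of the law can move the parameter freely, and can vary the Hessian while the parameter stays fixed.

**Lemma 6.** *Let $Q\in\mathcal D$ and $\theta_0=T(Q)$.*

*(a) The convex set $\{\Gamma_R(\theta_0):R\text{ a law}\}$ is a neighborhood of $0$ in $\mathcal S^0$.*

*(b) For $\theta$ near $\theta_0$ there are $Q_\theta\in\mathcal D$ with $T(Q_\theta)=\theta$, such that $Q_\theta\to Q$ both weakly and for $N$ as $\theta\to\theta_0$.*

**Proof.** Write $x=x_{\theta_0}$. We have $\Gamma_R(\theta_0)=(\nu+d)G_{R-Q}(\theta_0)$. If (a) fails, some nonzero $\Delta\in\mathcal S^0$ satisfies $x(y)'\Delta x(y)\ge\int x'\Delta x\,dQ$ for every $y$. Then $x$ lies $Q$-almost surely in the lowest eigenspace of $\Delta$. So $Q$ is concentrated in a hyperplane, contrary to $Q\in\mathcal V$.

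By (a), there are finitely many laws $R_i$ such that the convex hull of the $\Gamma_{R_i}(\theta_0)$ has $0$ in its interior. For $\theta$ near $\theta_0$, the convex hull of the $\Gamma_{R_i}(\theta)$ contains a ball about $0$ of a fixed radius $s>0$. Define $t$ by $t/(1-t)=\|\Gamma_Q(\theta)\|_F/s$. Some convex combination $R$ of the $R_i$ satisfies
$$(1-t)\Gamma_Q(\theta)+t\Gamma_R(\theta)=0.$$
Put $Q_\theta=(1-t)Q+tR$. As $\theta\to\theta_0$ we have $t\to0$, and $N(Q_\theta-Q)\le t\max_iN(R_i-Q)$. Since $\theta$ is critical for $Q_\theta h$, Proposition 2(b) finishes the proof. ∎

**Lemma 7.** *Let $P\in\mathcal D$, $r>0$ and $0\ne\gamma\in\mathcal S^0$. The matrices $H_Q^{-1}\gamma$, for $Q\in\mathcal D$ with $T(Q)=T(P)$ and $N(Q-P)<r$, span $\mathcal S^0$.*

**Proof.** All quantities are evaluated at $T(P)$. Suppose $0\ne\beta\in\mathcal S^0$ is orthogonal to all these matrices. Put
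$$\Delta_1=H_P^{-1}\gamma,\qquad\Delta_2=H_P^{-1}\beta,\qquad p(x)=(x'\Delta_1x)(x'\Delta_2x).$$

Let $R$ be a law with $G_{R-P}=0$. For small $t\ge0$, the law $Q_t=P+t(R-P)$ is among those in the lemma, by Proposition 2(b). By (5),

$$
0=\frac d{dt}\langle\beta,H_{Q_t}^{-1}\gamma\rangle\Big|_{t=0}=(\nu+d)\int p(x)\,d(R-P).
$$

Thus the convex set

$$
\mathcal K=\Big\{\Big(G_{R-P},\int p(x)\,d(R-P)\Big):R\text{ a law}\Big\}\subset\mathcal S^0\times\mathbb R
$$

meets $\{0\}\times\mathbb R$ only at the origin. Its projection on $\mathcal S^0$ is a neighborhood of $0$ by Lemma 6(a). If $\mathcal K$ had interior points, one of them would project to $0$, which is impossible. So $\mathcal K$ lies in a hyperplane.

Taking $R=\delta_y$, we find $(\Delta,\alpha)\ne0$ in $\mathcal S^0\times\mathbb R$ such that $x'\Delta x+\alpha p(x)$ is constant on $S$. Necessarily $\alpha\ne0$, so the polynomial $p$ is divisible by $|x|^2$. As $m\ge2$, $|x|^2$ is irreducible over $\mathbb R$, and it must divide $x'\Delta_1x$ or $x'\Delta_2x$. Both matrices have trace zero, so one of them vanishes, a contradiction. ∎

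**Proof of Theorem 5.** An analytic map is locally Lipschitz, so (a) implies (b).

*(b) implies (c).* Proposition 2(a) shows that $P\in\mathcal V$. It remains to show that the nonnegative operator $H_P$ is nonsingular. Let $\theta=T(P)$ and $Q_t=P+t(\delta_y-P)$. By (b), $T(Q_t)=\theta[\Delta_t]$ with $\Delta_t=O(t)$. The equation for a critical point reads

$$
0=H_P\Delta_t+t\Gamma_{\delta_y}(\theta)+O(t^2).
$$

If $H_P\Delta=0$, pairing with $\Delta$ gives $\langle\Gamma_{\delta_y}(\theta),\Delta\rangle=0$ for every $y$. Then $x_\theta'\Delta x_\theta$ is constant, and $\Delta=0$.

*(c) implies (d).* Let $\gamma_\theta$ be the gradient of $\Delta\mapsto g(\theta[\Delta])$ at $0$. It is nonzero and continuous in $\theta$. Take $Q\in\mathcal D$ with $N(Q-P)<r$, and put $\theta=T(Q)$. Apply (8) to two laws $R_1,R_2$, subtract, and use the Lipschitz condition. With $K$ independent of $Q$, we get

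$$
|\langle H_Q^{-1}\gamma_\theta,G_\phi(\theta)\rangle|\le KN(\phi) \tag{9}
$$

for $\phi=R_1-R_2$, hence for all $\phi\in\mathcal M_0$.

Let $\theta_0=T(P)$. By Lemma 7, choose laws $Q^j\in\mathcal D$ with $T(Q^j)=\theta_0$ and $N(Q^j-P)<r$, such that the $H_{Q^j}^{-1}\gamma_{\theta_0}$ form a basis of $\mathcal S^0$. For $\theta$ near $\theta_0$, (9) applies to the laws $Q^j_\theta$ of Lemma 6(b). The matrices $H_{Q_\theta^j}^{-1}\gamma_\theta$ converge to the chosen basis as $\theta\to\theta_0$. So on a neighborhood of $\theta_0$ they are bases with uniformly bounded dual bases, and (9) gives (d).

*(d) implies (a).* Let $\theta=T(P)$. By Corollary 4(a), $\phi\mapsto u_\phi(\theta,\cdot)$ extends to a bounded linear map from $X_N$ into the bounded holomorphic functions on a complex ball about $0$. Therefore

$$
F(\phi,\Delta)=\nabla_\Delta L_P(\theta,\Delta)+(\nu+d)\nabla_\Delta u_\phi(\theta,\Delta)
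$$

is analytic near $(0,0)$ in $X_N\times\mathcal S^0$. We have $F(0,0)=0$, and $\partial_\Delta F(0,0)=H_P$ is invertible. The analytic implicit function theorem (Deimling, 1985, Theorem 15.3) gives a locally unique analytic solution $\Delta(\phi)$ of $F=0$ with $\Delta(0)=0$.

If $Q$ is a law and $N(Q-P)$ is small, then $\theta[\Delta(Q-P)]$ is a critical point of $Qh$ close to $\theta$. By Corollary 4(b), $Q$ is weakly close to $P$. So this critical point is $T(Q)$, by Proposition 2(b). ∎

Call $N$ *affinely invariant* if $N(\phi\circ f^{-1})=N(\phi)$ for every invertible affine map $f$ of $\mathbb R^d$. The norm (1) has this property.

**Corollary 8.** *For an affinely invariant seminorm $N$ the following are equivalent.*

*(a) $\|\cdot\|_{\mathcal B}\le KN$ for some $K<\infty$.*

*(b) For every $\nu>0$, $T$ is analytic for $N$ at every law in $\mathcal D$.*

*(c) For some $\nu>0$, $T$ is differentiable for $N$ at some law in $\mathcal D$.*

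*(d) For some $\nu>0$, the condition in Theorem 5(c) holds at some law.*

**Proof.** By Theorem 5, (a) implies (b), which implies (c) and (d). Each of (c) and (d) gives a parameter $\theta$ such that

$$
\|G_\phi(\theta)\|\le KN(\phi)\quad\text{for all }\phi\in\mathcal M_0. \tag{10}
$$

For (c) this follows by comparing the derivative with (8), and for (d) it is part of Theorem 5. Affine maps act transitively on $\Theta$, and $G_{\phi\circ f^{-1}}(f\theta)$ is orthogonally similar to $G_\phi(\theta)$. So (10) holds at every parameter with the same $K$. ∎

**Remarks.** The dual bounded Lipschitz norm satisfies Theorem 5(d) at every law in $\mathcal D$, so we recover DSW, Theorem 9(d), now for all $\nu>0$.

Their pure scatter functional, in which $\mu$ is fixed at $0$, is also analytic for $\|\cdot\|_{\mathcal B}$ on its domain, for all $\nu>0$. To see this, apply the same implicit function argument on $\{\mu=0\}$. The Hessian is nonsingular by their Lemma 8 (directly if $d=1$), and a critical point is the unique minimizer by their Theorem 3.

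## 6. Norms based on classes of sets

For a class $\mathcal A$ of Borel sets let $\|\phi\|_{\mathcal A}=\sup_{A\in\mathcal A}|\phi(A)|$. We consider three classes:

- $\mathcal E(k,d)$, the sets $\{p>0\}$ for polynomials $p$ of degree at most $k$;
- $\mathcal W$, the intersections of two open half-spaces;
- $\mathcal C$, the orthants $\{y:y_i\le t_i\text{ for all }i\}$ together with the sets $\{y:y'Ay+b'y+c\le0\}$, where $A$ is nonnegative definite.

The first two are affinely invariant Vapnik–Chervonenkis classes. The third contains all closed half-spaces and ellipsoids.

**Theorem 9.** *Let $\nu>0$.*

*(a) For $\phi\in\mathcal M_0$ we have $\|\phi\|_{\mathcal B}\le\|\phi\|_{\mathcal E(2,d)}$ and $\|\phi\|_{\mathcal B}\le4\|\phi\|_{\mathcal W}$. Hence $T$ is analytic on $\mathcal D$ for both norms on the right.*

*(b) Let $d\ge2$, and let $N$ be $\|\cdot\|_{\mathcal C}$ or any smaller seminorm, such as $\|\cdot\|_{\mathcal E(1,d)}$. Then $T$ is not differentiable for $N$ at any law in $\mathcal D$. No coordinate of $\mu$ or $\Sigma$ is $N$-Lipschitz near any such law.*

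**Proof.** (a): Let $x=x_\theta$ and $|a|=1$. The first bound holds because $(a'x)^2=\int_0^11\{(a'x)^2>t\}\,dt$ and these sets belong to $\mathcal E(2,d)$.

For the second, let $\xi_1,\xi_2$ be independent standard normal vectors in $\mathbb R^m$. The standard identity $E[(a'\xi_1)1\{\xi_1'x>0\}]=a'x/\sqrt{2\pi}$ gives

$$
(a'x)^2=2\pi E\big[(a'\xi_1)(a'\xi_2)1\{\xi_1'x>0,\ \xi_2'x>0\}\big].
$$

As a subset of $\mathbb R^d$, the event is almost surely in $\mathcal W$. Integrate with respect to $\phi$ and use $E|a'\xi_i|=\sqrt{2/\pi}$.

(b): By Theorem 5 and the derivation of (10), it suffices to show that (10) fails at each $\theta=(\mu,\Sigma)$.

Let $\sigma$ now be the uniform law on the unit sphere of $\mathbb R^d$. On this sphere put $f(\omega)=\omega_1^2/(\omega'\Sigma^{-1}\omega)$, and let $\bar f$ be the average of $f$ over all sign changes of coordinates. It is nonconstant, since it vanishes exactly where $\omega_1=0$. The measure $\psi=(\bar f-\int\bar f\,d\sigma)\sigma$ has total mass zero and is invariant under sign changes, and $\int f\,d\psi=\operatorname{Var}_\sigma\bar f>0$. Define

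$$
\psi_\rho(E)=\psi\{\omega:\rho\omega\in E\},\qquad\phi_n=\frac1n\int_{e^n}^{e^{2n}}\psi_\rho\,\frac{d\rho}\rho .
$$

For $a=(\Sigma^{1/2}e_1,0)$, the function

$$
(a'x_\theta(y))^2=\frac{(y_1-\mu_1)^2}{\nu+(y-\mu)'\Sigma^{-1}(y-\mu)}
$$

converges to $f(\omega)$ along $y=\rho\omega$, uniformly in $\omega$, as $\rho\to\infty$. Thus $a'G_{\phi_n}(\theta)a\to\int f\,d\psi>0$. We will show that

$$
\sup_{E\in\mathcal C}\int_0^\infty|\psi_\rho(E)|\,\frac{d\rho}\rho<\infty. \tag{11}
$$

Then $\|\phi_n\|_{\mathcal C}=O(1/n)$, contradicting (10).

We use two facts. First, $\psi$ vanishes on hemispheres and on sets $\{\omega:\omega_i\le0\text{ for }i\in I\}$, by symmetry. Second, $|\psi|\{|b'\omega|\le\varepsilon\}\le K\varepsilon$ for unit vectors $b$.

Let $E$ be an orthant. If $|t_i|\ge\rho$, the condition $\rho\omega_i\le t_i$ holds almost everywhere or almost nowhere. If $|t_i|<\rho$, replacing it by $\omega_i\le0$ costs at most $K|t_i|/\rho$. Hence
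$$|\psi_\rho(E)|\le K\sum_i(|t_i|/\rho)1\{|t_i|<\rho\},$$
and the integral in (11) is at most $Kd$.

Now let $E=\{y'Ay+b'y+c\le0\}$, where the polynomial is not zero. Among the numbers $\rho^2\|A\|$, $\rho|b|$, $|c|$, let $\eta(\rho)$ be the sum of the two smaller divided by the largest. Suppose $\eta<1$ and consider $E_\rho=\{\omega:\rho\omega\in E\}$.

- If $|c|$ is largest, $E_\rho$ is empty or the whole sphere.
- If $\rho|b|$ is largest, $E_\rho$ differs from a hemisphere only within $\{|b'\omega|\le\eta|b|\}$.
- If $\rho^2\|A\|$ is largest, $E_\rho\subset\{|a_1'\omega|\le\sqrt\eta\}$, where $a_1$ is a top unit eigenvector of $A$.

Thus $|\psi_\rho(E)|\le K'\sqrt{\eta(\rho)}$, a bound that is trivial when $\eta\ge1$. For each pair of nonzero numbers among the three, the smaller divided by the larger is at most $\min(\rho/\rho_0,\rho_0/\rho)$ for some $\rho_0>0$. The square root of this function has integral $4$ against $d\rho/\rho$. So $\int_0^\infty\sqrt\eta\,d\rho/\rho\le12$, and (11) follows. ∎

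## 7. The radius of convergence and the delta-method

For $P\in\mathcal D$ let $\kappa=\kappa(P)>0$ be the smallest eigenvalue of $H_P$. It is unchanged by affine transformations of $P$.

**Theorem 10.** *There is an absolute constant $c>0$ with the following property. Let $d\ge1$, $\nu\ge1$, $P\in\mathcal V$ and $\theta=T(P)$. Take either*

$$
N=\|\cdot\|_{\mathcal E(2,d)},\quad r=\frac{c\kappa}{\nu+d},\qquad\text{or}\qquad N=\|\cdot\|_{\mathcal B},\quad r=\frac{c\kappa}{(\nu+d)m^4}.
$$

*There are $k$-homogeneous polynomials $V_k:\mathcal M_0\to\mathcal S^0$ with $V_1(\phi)=-(\nu+d)H_P^{-1}G_\phi(\theta)$ and*

$$
\|V_k(\phi)\|_F\le(N(\phi)/r)^k,\qquad k\ge1,
$$

*such that $T(Q)$ exists and equals $\theta\big[\sum_{k\ge1}V_k(Q-P)\big]$ for every law $Q$ with $N(Q-P)<r$.*

**Proof.** We omit $\theta$ from the notation. The proof bounds the two terms of $L_P+(\nu+d)u_\phi$ on complex balls and then applies a contraction argument.

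*Claim 1.* Let $\delta=1/8$ for the first norm and $\delta=1/(8m^2)$ for the second. Then $|u_\phi(\Delta)|\le2N(\phi)$ for complex symmetric $\Delta$ with $\|\Delta\|\le\delta$.

For the second norm this is Corollary 4(a) with $\tau=1/2$. For the first, $M=e^\Delta-I$ has $\|M\|\le1/4$. The real symmetric matrices $M_\alpha=\operatorname{Re}(e^{-i\alpha}M)$ satisfy $\|M_\alpha\|\le\|M\|$ and

$$
(x'Mx)^k=\frac{2^k}{2\pi}\int_0^{2\pi}e^{ik\alpha}(x'M_\alpha x)^k\,d\alpha .
$$

The sets $\{x'M_\alpha x>t\}$ belong to $\mathcal E(2,d)$, so integration by parts gives $|\int(x'M_\alpha x)^kd\phi|\le2\|M\|^kN(\phi)$. Summing (7) proves the claim.

*Claim 2.* If $x\in S$ and $\Delta$ is complex symmetric with $\|\Delta\|\le1/4$, then

$$
|\log(x'e^\Delta x)-x'\Delta x|\le32|w(\Delta,x)|^2 .
$$

We may assume $w=w(\Delta,x)\ne0$. Let $\Delta_1=wx'+xw'$ and $\Delta_0=\Delta-\Delta_1$. Conjugation by the reflection $I-2xx'$ fixes $\Delta_0$ and changes the sign of $\Delta_1$. Hence $\|\Delta_0\|\le1/4$, and the function
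$$s\mapsto\log(x'e^{\Delta_0+s\Delta_1}x)-x'\Delta x$$
is even. It vanishes at $0$, because $\Delta_0x=(x'\Delta x)x$. Since $\|\Delta_1\|=|w|\le1/4$, it is holomorphic on the disc $|s|\le1/(4|w|)$, which contains $1$. Its modulus there is at most $-\log(2-\sqrt e)+1/4<2$. Schwarz's lemma for a double zero proves the claim.

Give $\mathcal S^0$ the Euclidean norm $|\Delta|_P=(\langle H_P\Delta,\Delta\rangle/\kappa)^{1/2}\ge\|\Delta\|_F$. Use orthonormal coordinates for this norm, and extend it to the Hermitian norm on the complexification.

Since $\Gamma_P=0$ and $\nu\ge1$, Claim 2 and (5) show that $f=L_P/\kappa$ satisfies $|f(\Delta)|\le32|\Delta|_P^2\le2$ for $|\Delta|_P\le1/4$. Its gradient at $0$ vanishes, and its Hessian there is the identity.

For $\zeta\in\mathbb C$ put $f_\zeta=\zeta(\nu+d)u_\phi/\kappa$ and $\eta=|\zeta|(\nu+d)N(\phi)/\kappa$. By Claim 1, $|f_\zeta|\le2\eta$ on $|\Delta|_P\le\delta$. Cauchy's estimates give an absolute constant $K_1\ge1$ such that, for $|\Delta|_P\le\delta/2$,

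$$
\|D^2f(\Delta)-I\|\le K_1|\Delta|_P,\qquad\|D^2f_\zeta(\Delta)\|\le K_1\eta/\delta^2,\qquad|\nabla f_\zeta(0)|_P\le2\eta/\delta .
$$

Let $s=\delta/(4K_1)$ and suppose $\eta<\delta^2/(16K_1)$. With $c=1/(1024K_1)$, this says $|\zeta|N(\phi)<r$. On the ball $|\Delta|_P\le s$, the map
$$\Phi(\Delta)=\Delta-\nabla f(\Delta)-\nabla f_\zeta(\Delta)$$
has derivative of norm at most $1/2$, and $|\Phi(0)|_P\le s/2$. So it is a contraction of that ball. Its fixed point is holomorphic in $\zeta$, as a uniform limit of iterates, and has norm at most $1$.

For small real $\zeta$, the fixed point is the solution $\Delta(\zeta\phi)$ found in the proof of Theorem 5. Its Taylor coefficients in $\zeta$ are therefore homogeneous polynomials $V_k(\phi)$, and Cauchy's estimates give the stated bounds.

Finally, take $\phi=Q-P$ and $\zeta=1$. The fixed point is a real critical point of $L_Q$. The Hessian there is positive definite because $\|D\Phi\|\le1/2$. By Proposition 2(c), this critical point gives $T(Q)$. ∎

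**Remark on sharpness.** Any $r$ for which the conclusion holds, with either norm, satisfies

$$
r\le\frac{\min(1,\sqrt m\,\kappa)}{\nu+d}. \tag{12}
$$

For the second bound, let $\Delta$ be a unit eigenvector of $H_P$ for $\kappa$. Its largest and smallest eigenvalues differ by at least $m^{-1/2}$. Evaluate $\langle V_1(\phi),\Delta\rangle$ at $\phi=\delta_{y_1}-\delta_{y_2}$, for which $N(\phi)\le1$, and optimize over $y_1,y_2$.

The first bound is the known breakdown phenomenon (Dümbgen and Tyler, 2005). For $Q=(1-\varepsilon)P+\varepsilon\delta_y$ with $\varepsilon>1/(\nu+d)$, we have $N(Q-P)\le\varepsilon$. If $T(Q)$ stayed in a compact set as $|y|\to\infty$, then $x_{T(Q)}(y)$ would become orthogonal to $v$, and (4) could not vanish.

Thus the dependence on $\kappa$ is of the right order at every law. When $P$ is itself a $t_\nu$ law, $x_\theta$ is the direction of $(\xi,\chi)$, with $\xi$ standard normal in $\mathbb R^d$ and $\chi^2$ an independent $\chi^2_\nu$ variable. Then (5) has eigenvalues

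$$
\frac{\nu+d}{\nu+d+2}\ \ (\text{if }d\ge2),\qquad\frac{\nu(\nu+d)}{\nu+d+2},\qquad\frac{\nu(d+1)}{\nu+d+2},
$$

for shape, location and scale respectively. So $\kappa\ge1/2$ at this law. By (12), the radius for $\mathcal E(2,d)$ is optimal there up to an absolute factor, for all $d$ and $\nu\ge1$. We do not claim that the factor $m^4$ for $\|\cdot\|_{\mathcal B}$ is optimal.

**Corollary 11.** *There is an absolute constant $K$ with the following property. Let $\nu\ge1$, let $P\in\mathcal V$ have empirical measures $P_n$, and let $t>0$. Suppose that*

$$
\varepsilon_n:=\frac{K(\nu+d)(d+t)}{\kappa(P)\sqrt n}\le\frac12 .
$$

*Then with probability at least $1-e^{-2t^2}$, $T(P_n)=T(P)[\Delta_n]$ exists and*

$$
\Big\|\Delta_n-\sum_{j=1}^kV_j(P_n-P)\Big\|_F\le2\varepsilon_n^{k+1}\qquad\text{for all }k\ge0 .
$$

**Proof.** For a suitably measurable class $\mathcal A$ of Vapnik–Chervonenkis dimension $D$, one has $E\|P_n-P\|_{\mathcal A}\le K_0\sqrt{D/n}$ with $K_0$ absolute (Devroye and Lugosi, 2001, Chapters 3 and 4). The class $\mathcal E(2,d)$ has $D\le(d+1)(d+2)/2$, and its suprema can be restricted to rational coefficients. By the bounded differences inequality, the norm exceeds its mean by $t/\sqrt n$ with probability at most $e^{-2t^2}$. Apply Theorem 10 and sum a geometric series. ∎

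The term $V_1(P_n-P)$ is an average of independent centered matrices of norm at most $\sqrt2(\nu+d)/\kappa$. So for fixed $d$ and $\nu\ge1$, $\sqrt n\,\Delta_n$ is asymptotically normal uniformly over each affinely invariant class $\{P\in\mathcal V:\kappa(P)\ge\kappa_0\}$, $\kappa_0>0$. For $0<\nu<1$, Theorem 9(a) and the same empirical bound give asymptotic normality and expansions of all orders at each $P\in\mathcal D$.

## 8. The one-dimensional case

Let $d=1$ and $\zeta=\mu+i\sqrt{\nu\Sigma}$. The coordinates of $x_\theta$ satisfy $x_1x_2+ix_2^2=\operatorname{Im}\zeta/(y-\zeta)$. Since $G_\phi(\theta)$ has trace zero,

$$
\|\phi\|_{\mathcal B}=\sup_{\operatorname{Im}\zeta>0}\ \operatorname{Im}\zeta\,\left|\int\frac{d\phi(y)}{y-\zeta}\right|.
$$

This is the Bloch seminorm of the logarithmic potential of $\phi$, which explains the notation.

**Proposition 12.** *For $d=1$, the norm $\|\cdot\|_{\mathcal B}$ is strictly weaker than the Kolmogorov norm $\sup_t|\phi((-\infty,t])|$.*

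**Proof.** The sets in $\mathcal E(2,1)$ are intervals or their complements. By Theorem 9(a), $\|\cdot\|_{\mathcal B}$ is at most twice the Kolmogorov norm.

The measure $\phi_n=n^{-1}\int_1^{e^n}(\delta_\rho-\delta_{-\rho})\,d\rho/\rho$ has Kolmogorov norm $1$. By the Cauchy–Schwarz inequality,

$$
\left|\int\frac{d\phi_n(y)}{y-\zeta}\right|=\frac1n\left|\int_1^{e^n}\frac{2\,d\rho}{\rho^2-\zeta^2}\right|\le\frac1n\int_{-\infty}^\infty\frac{d\rho}{|\rho-\zeta||\rho+\zeta|}\le\frac{\pi}{n\operatorname{Im}\zeta}.
$$

Hence $\|\phi_n\|_{\mathcal B}\le\pi/n$. ∎

So Corollary 8 strictly strengthens DSW, Theorem 9(e), as well.
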